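\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\e}{\text{\rm e}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the growth estimate for the global maximum
of the solution to a stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\kappa\partial^2_{xx}u+\sigma(u)\dot w$ on the
line, where $\dot w$ is space-time white noise. Foondun and Khoshnevisan
proved, for suitable $\sigma$ and compactly supported initial data, that
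\begin{equation*}
  \limsup_{t\to\infty}t^{-1}\ln\E\left(\sup_{x\in\R}|u_t(x)|^2\right)
\end{equation*}
lies between two explicit positive multiples of $1/\kappa$. We give a short
proof with the same constants. The upper bound comes from one convolution
inequality in $L^k(\P\times\d x)$, with $k$ slightly larger than $2$. The
lower bound comes from one weighted integration of the It\^o isometry. The
solution need not be localized in space, and so the initial function may be
any nonzero, bounded, continuous function in $L^2(\R)$.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{heat}
  \frac{\partial u_t(x)}{\partial t}
  =\kappa\frac{\partial^2u_t(x)}{\partial x^2}+\sigma(u_t(x))\dot w(t\,,x)
  \qquad(t>0,\ x\in\R),
\end{equation}
driven by a space-time white noise $\dot w$ and started from a nonrandom
function $u_0$. Here $\kappa$ is a positive constant, and $\sigma:\R\to\R$
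vanishes at the origin and has a finite Lipschitz constant $\lip_\sigma$. Thus
$|\sigma(u)|\le\lip_\sigma|u|$. A linear $\sigma$ gives the parabolic Anderson
model, a basic example in the theory of intermittency \cite{BC,CM94}. We
prove the following.

\begin{theorem}\label{th:main}
Assume that $|\sigma(u)|\ge{\rm L}_\sigma|u|$ for a constant ${\rm L}_\sigma>0$
and every $u\in\R$. Let $u_0\not\equiv0$ be bounded, continuous, and square
integrable. Then the almost-surely unique continuous and adapted solution to
\eqref{heat} satisfies $u_t\in L^2(\R)$ a.s.\ for every $t\ge0$, and
\begin{equation}\label{eq:main}
  \frac{{\rm L}_\sigma^4}{8\kappa}\le
  \limsup_{t\to\infty}t^{-1}\ln\E\left(\sup_{x\in\R}|u_t(x)|^2\right)
  \le\frac{\lip_\sigma^4}{8\kappa}.
\end{equation}
\end{theorem}

Foondun and Khoshnevisan \cite[Theorem 1.1]{FK} proved this when $u_0$ is
also nonnegative, compactly supported, and H\"older continuous of order at
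least $1/2$. Their proof locates the solution in space. Mueller's comparison
principle \cite{Mueller} and earlier moment bounds give decay in $x$, which
yields an ``effectively-compact support'' and hence the lower bound. For the
upper bound they interpolate between second and fourth moments, apply
Kolmogorov's continuity theorem, and sum over a logarithmically spaced
partition of the line.

Later work bears on both inequalities. For nonnegative data, the first one
can be deduced from the explicit moment kernel of Chen and Dalang \cite{CD};
see also Foondun, Liu, and Omaba \cite{FLO} for a version with unspecified
constants. Chen and Huang \cite{CH} use the factorization method to bound
high moments of the global maximum when $u_0\in L^\infty\cap L^p$, also with
an unspecified constant in the rate.

Two observations let us dispense with localization. First, an elementary
inequality bounds the maximum of a function by the $L^k(\R)$-norms of the
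function and of its increments. The increments of the stochastic part of $u$
have order $h^{1/2}$, and this is enough for \emph{every} $k>2$. So we may
work in $L^k(\P\times\d x)$ and let $k\downarrow2$, where the constant in
Burkholder's inequality tends to one. Second, the weight $\e^{-\epsilon|x|}$
is integrable, and its cost in a convolution vanishes as
$\epsilon\downarrow0$. This gives the lower bound directly.

The individual tools are known; our contribution is the way they are
combined. The Laplace transform, the exponentially weighted Picard iteration,
and the use of moments just above the second all appear in \cite{FK}.
Stochastic Young inequalities, in other norms, are due to Conus and
Khoshnevisan \cite{CK1,CK2}, and Salins and Theewis \cite{ST} have related
$L^k$-estimates on the torus. Our lower bound is a variant of an argument in
\cite{CK2}, where the weight is the indicator of a region $x\ge\alpha t$.
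The use of It\^o's formula in Lemma \ref{lem:young} goes back to Zakai
\cite{Zakai}, and Lemma \ref{lem:sup} is a classical Besov-space embedding.
We prove all of these estimates below.

We write $\|X\|_k:=\{\E(|X|^k)\}^{1/k}$ and
$p_t(x):=(4\pi\kappa t)^{-1/2}\e^{-x^2/(4\kappa t)}$. For a nonrandom kernel
$q$ and a predictable random field $\Phi$, let
\begin{equation}
  (q\circledast\Phi)_t(x):=\int_0^t\int_{-\infty}^\infty
  q_{t-s}(x-y)\Phi_s(y)\,w(\d s\,\d y)
\end{equation}
denote the Walsh integral \cite{Walsh}, whenever it is defined. As usual,
\eqref{heat} means
\begin{equation}\label{mild}
  u_t(x)=(p_t*u_0)(x)+(p\circledast\sigma(u))_t(x).
\end{equation}
The only result on \eqref{heat} that we quote is the classical existence
theorem; see \cite[Chapter 3]{Walsh}, \cite[Theorem 13 and its proof]{Dalang},
and \cite[Chapter 5]{Kh}. It says that, for bounded and continuous $u_0$,
there is an a.s.-unique continuous and adapted solution to \eqref{mild} such that
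\begin{equation}\label{eq:local}
  \sup_{0\le t\le T}\,\sup_{x\in\R}\E\left(|u_t(x)|^2\right)<\infty
  \qquad\text{for all $T>0$},
\end{equation}
and that each $u_t(x)$ is the limit in $L^2(\P)$ of the Picard iterates
\begin{equation}\label{eq:picard}
  u^{(0)}_t:=u_0,\qquad
  u^{(n+1)}_t:=p_t*u_0+(p\circledast\sigma(u^{(n)}))_t.
\end{equation}
The hypotheses of Theorem \ref{th:main} are in force from now on.

\section{A preliminary result}

For $k\ge2$ and $\lambda>0$, define $c_k:=k(k-1)/2$ and
\begin{equation}
  \N_{k,\lambda}(\Phi):=\sup_{t\ge0}\ \e^{-\lambda t/2}
  \left(\int_{-\infty}^\infty\E\left(|\Phi_t(x)|^k\right)\d x\right)^{1/k}.
\end{equation}
The aim of this section is to decide when this norm of $u$ is guaranteed to
be finite. It will be important that $c_k\to c_2=1$ as $k\downarrow2$.

\begin{lemma}\label{lem:young}
For all $k\ge2$ and $\lambda>0$,
\begin{equation}
  \N_{k,\lambda}(q\circledast\Phi)\le
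  \left(c_k\int_0^\infty\e^{-\lambda s}\|q_s\|_{L^2(\R)}^2\,\d s\right)^{1/2}
  \N_{k,\lambda}(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $x$. Then $(q\circledast\Phi)_t(x)$ is the terminal value of a
continuous martingale $\{M_s\}_{0\le s\le t}$ with $M_0=0$ and
$\d\langle M\rangle_s=a_s\,\d s$, where
$a_s:=\int q_{t-s}(x-y)^2\Phi_s(y)^2\,\d y$. Let $X$ be $M$ stopped when
$|M|$ first reaches $n$. By It\^o's formula, H\"older's inequality, and the
bound $\|X_s\|_k\le\|X_t\|_k$,
\begin{equation}
  \|X_t\|_k^k\le c_k\int_0^t\E\left(|X_s|^{k-2}a_s\right)\d s
  \le c_k\|X_t\|_k^{k-2}\int_0^t\|a_s\|_{k/2}\,\d s.
\end{equation}
Hence $\|X_t\|_k^2\le c_k\int_0^t\|a_s\|_{k/2}\,\d s$. Let $n\to\infty$, using
Fatou's lemma, and apply Minkowski's inequality to $a_s$. We obtain
\begin{equation}
  \|(q\circledast\Phi)_t(x)\|_k^2\le c_k\int_0^t\d s\int_{-\infty}^\infty\d z\
  q_s(z)^2\,\|\Phi_{t-s}(x-z)\|_k^2.
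\end{equation}
Now take the norm of both sides in $L^{k/2}(\d x)$. The function
$x\mapsto\|\Phi_{t-s}(x-z)\|_k^2$ has norm at most
$\e^{\lambda(t-s)}\N_{k,\lambda}(\Phi)^2$, so the lemma follows from
Minkowski's inequality.
\end{proof}

Since $\|p_s\|_{L^2(\R)}^2=(8\pi\kappa s)^{-1/2}$, the heat kernel satisfies
\begin{equation}\label{eq:laplace}
  \int_0^\infty\e^{-\lambda s}\|p_s\|_{L^2(\R)}^2\,\d s
  =\frac{1}{\sqrt{8\kappa\lambda}}.
\end{equation}
Both constants in \eqref{eq:main} come from this identity.

\begin{proposition}\label{pr:Lk}
If $k\ge2$ and $\lambda>c_k^2\lip_\sigma^4/(8\kappa)$, then
$\N_{k,\lambda}(u)<\infty$.
\end{proposition}

\begin{proof}
The condition on $\lambda$ says that
$\rho:=c_k^{1/2}\lip_\sigma(8\kappa\lambda)^{-1/4}<1$. Because
$\|p_t*u_0\|_{L^k(\R)}\le\|u_0\|_{L^k(\R)}<\infty$, Lemma \ref{lem:young} and
\eqref{eq:laplace} give
\begin{equation}
  \N_{k,\lambda}(u^{(n+1)})\le\|u_0\|_{L^k(\R)}+\rho\,\N_{k,\lambda}(u^{(n)}).
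\end{equation}
By induction, $\N_{k,\lambda}(u^{(n)})\le\|u_0\|_{L^k(\R)}/(1-\rho)$ for all
$n$. Fatou's lemma carries this bound over to $u$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We pass from $L^k(\R)$-norms to maxima by means of a deterministic inequality.
Write $(\Delta_hf)(x):=f(x+h)-f(x)$.

\begin{lemma}\label{lem:sup}
For every continuous $f:\R\to\R$ and $k\ge1$,
\begin{equation}
  \sup_{x\in\R}|f(x)|\le\|f\|_{L^k(\R)}
  +\sum_{n=1}^\infty2^{n/k}\|\Delta_{2^{-n}}f\|_{L^k(\R)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and let $m_h$ be the average of $f$ over $[x\,,x+h]$. By H\"older's
inequality, $|m_1|\le\|f\|_{L^k(\R)}$ and
\begin{equation}
  |m_{2h}-m_h|=\left|\frac1{2h}\int_x^{x+h}(\Delta_hf)(y)\,\d y\right|
  \le h^{-1/k}\|\Delta_hf\|_{L^k(\R)}.
\end{equation}
Sum over $h=2^{-n}$, and recall that $m_h\to f(x)$ as $h\downarrow0$.
\end{proof}

\begin{proposition}\label{pr:max}
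If $\N_{k,\lambda}(u)<\infty$ for some $k>2$ and $\lambda>0$, then
\begin{equation}
  \E\left(\sup_{x\in\R}|u_t(x)|^2\right)\le\text{\rm const}\cdot\e^{\lambda t}
  \qquad\text{for all $t\ge0$}.
\end{equation}
\end{proposition}

\begin{proof}
Because $|p_t*u_0|\le\sup|u_0|$, it suffices to consider the continuous field
$I_t:=u_t-p_t*u_0$. We have $I=p\circledast\sigma(u)$ and
$\Delta_hI=(\Delta_hp)\circledast\sigma(u)$. By Plancherel's theorem,
\begin{equation}
  \int_0^\infty\|\Delta_hp_s\|_{L^2(\R)}^2\,\d s
  =\frac1{2\pi}\int_{-\infty}^\infty\frac{1-\cos(h\xi)}{\kappa\xi^2}\,\d\xi
  =\frac{h}{2\kappa}\qquad(h>0).
\end{equation}
Lemma \ref{lem:young} therefore provides a finite constant $A$ such that
$\N_{k,\lambda}(I)\le A$ and $\N_{k,\lambda}(\Delta_hI)\le Ah^{1/2}$ for all
$h>0$. Apply Lemma \ref{lem:sup} to $I_t$ and take $L^k(\P)$-norms:
\begin{equation}
  \left\|\sup_{x\in\R}|I_t(x)|\right\|_k
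  \le A\,\e^{\lambda t/2}\sum_{n=0}^\infty2^{n/k}\,2^{-n/2}.
\end{equation}
The series converges since $k>2$, and $\|\cdot\|_2\le\|\cdot\|_k$.
\end{proof}

Let $\Gamma$ denote the middle quantity in \eqref{eq:main}, and set
\begin{equation}
  \overline\gamma(2):=\limsup_{t\to\infty}t^{-1}
  \sup_{x\in\R}\ln\E\left(|u_t(x)|^2\right).
\end{equation}
Evidently $\overline\gamma(2)\le\Gamma$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:Lk} with $k=2$ shows that $u_t\in L^2(\R)$ a.s.
Propositions \ref{pr:Lk} and \ref{pr:max} show that
$\Gamma\le c_k^2\lip_\sigma^4/(8\kappa)$ for every $k>2$. The upper bound in
\eqref{eq:main} follows upon letting $k\downarrow2$.

For the lower bound, take any $\lambda>\max\{\overline\gamma(2)\,,0\}$ and
$\epsilon>0$, and define
\begin{equation}
  \phi(t\,,x):=\e^{-\lambda t-\epsilon|x|},\qquad
  U:=\int_0^\infty\d t\int_{-\infty}^\infty\d x\
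  \phi(t\,,x)\,\E\left(|u_t(x)|^2\right).
\end{equation}
Then $U<\infty$, by \eqref{eq:local} and the choice of $\lambda$. Also $U>0$,
because $u$ is continuous and $u_0\not\equiv0$. The It\^o isometry, applied
to \eqref{mild}, gives
\begin{equation}
  \E\left(|u_t(x)|^2\right)\ge{\rm L}_\sigma^2\int_0^t\d s
  \int_{-\infty}^\infty\d y\ p_{t-s}(x-y)^2\,\E\left(|u_s(y)|^2\right).
\end{equation}
Multiply by $\phi(t\,,x)$, use the inequality
$\phi(t\,,x)\ge\phi(t-s\,,x-y)\phi(s\,,y)$, and integrate in $t$ and $x$.
The result is
\begin{equation}
  U\ge{\rm L}_\sigma^2\,U\int_0^\infty\d s\int_{-\infty}^\infty\d z\
  \e^{-\lambda s-\epsilon|z|}\,p_s(z)^2.
\end{equation}
Cancel $U$ and let $\epsilon\downarrow0$. By monotone convergence and
\eqref{eq:laplace}, we find that $\lambda\ge{\rm L}_\sigma^4/(8\kappa)$. Since
this holds for every $\lambda>\max\{\overline\gamma(2)\,,0\}$, and
${\rm L}_\sigma>0$, we conclude that
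$\Gamma\ge\overline\gamma(2)\ge{\rm L}_\sigma^4/(8\kappa)$.
\end{proof}

\section{A complement for compact-support initial data}

The proof of Theorem \ref{th:main} is now complete. The journal version of
\cite{FK} contains the further assertion that $\Gamma=\overline\gamma(2)$,
and this too follows from the preceding estimates. For this purpose we borrow
an exponential weight from \cite{CK2} and the interpolation between second
and fourth moments from \cite{FK}.

\begin{proposition}
If, in addition, $u_0$ has compact support, then $\Gamma=\overline\gamma(2)$.
\end{proposition}

\begin{proof}
Fix $\mu>2\kappa+\lip_\sigma^4/(8\kappa)$. Multiplying \eqref{eq:picard} by
$\e^{\pm x}$ replaces $u_0(y)$ by $\e^{\pm y}u_0(y)$, the integrand
$\sigma(u^{(n)}_s(y))$ by $\e^{\pm y}\sigma(u^{(n)}_s(y))$, and the heat kernel by
$q_s(z):=\e^{\pm z}p_s(z)=\e^{\kappa s}p_s(z\mp2\kappa s)$. This kernel satisfies
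$\|q_t\|_{L^1(\R)}=\e^{\kappa t}\le\e^{\mu t/2}$ and
\begin{equation}
  \lip_\sigma^2\int_0^\infty\e^{-\mu s}\|q_s\|_{L^2(\R)}^2\,\d s
  =\frac{\lip_\sigma^2}{\sqrt{8\kappa(\mu-2\kappa)}}<1.
\end{equation}
Hence the proof of Proposition \ref{pr:Lk}, with $k=2$, shows that
$\N_{2,\mu}(\e^{\pm x}u)<\infty$. That is,
$\int\e^{2|x|}\E(|u_t(x)|^2)\,\d x\le\text{const}\cdot\e^{\mu t}$. Let
$\lambda>\overline\gamma(2)$, so that $\lambda>0$. Splitting the line at
$|x|=\mu t/2$, we get
\begin{equation}
  \int_{-\infty}^\infty\E\left(|u_t(x)|^2\right)\d x
  \le\mu t\,\sup_{x\in\R}\E\left(|u_t(x)|^2\right)+\text{const}
  \le\text{const}\cdot\e^{\lambda t}.
\end{equation}
By Proposition \ref{pr:Lk}, there is also some $b>0$ such that
$\int\E(|u_t(x)|^4)\,\d x\le\text{const}\cdot\e^{bt}$. For $\theta\in(0\,,1)$,
H\"older's inequality now yields
\begin{equation}
  \N_{2+2\theta,\lambda_\theta}(u)<\infty,\qquad\text{where}\quad
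  \lambda_\theta:=\frac{(1-\theta)\lambda+\theta b}{1+\theta}.
\end{equation}
Thus $\Gamma\le\lambda_\theta$ by Proposition \ref{pr:max}. Let
$\theta\downarrow0$ and then $\lambda\downarrow\overline\gamma(2)$ to see that
$\Gamma\le\overline\gamma(2)$. The reverse inequality was noted above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Bertini, Lorenzo and Nicoletta Cancrini (1995).
The stochastic heat equation: Feynman--Kac formula and intermittence,
{\it J. Statist.\ Phys.} {\bf 78}, 1377--1402.

\bibitem{CM94} Carmona, Ren\'e A. and S. A. Molchanov (1994).
Parabolic Anderson problem and intermittency,
{\it Mem.\ Amer.\ Math.\ Soc.} {\bf 108}.

\bibitem{CD} Chen, Le and Robert C. Dalang (2015).
Moments and growth indices for the nonlinear stochastic heat equation with
rough initial conditions, {\it Ann.\ Probab.} {\bf 43}, 3006--3051.

\bibitem{CH} Chen, Le and Jingyu Huang (2022).
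Superlinear stochastic heat equation on $\R^d$, arXiv:2208.03853.

\bibitem{CK1} Conus, Daniel and Davar Khoshnevisan (2010).
Weak nonmild solutions to some SPDEs, arXiv:1004.2744.

\bibitem{CK2} Conus, Daniel and Davar Khoshnevisan (2012).
On the existence and position of the farthest peaks of a family of stochastic
heat and wave equations, {\it Probab.\ Theory Related Fields} {\bf 152},
681--701.

\bibitem{Dalang} Dalang, Robert C. (1999).
Extending the martingale measure stochastic integral with applications to
spatially homogeneous s.p.d.e.'s, {\it Electron.\ J. Probab.} {\bf 4},
no.\ 6, 1--29.

\bibitem{FK} Foondun, Mohammud and Davar Khoshnevisan (2009).
On the global maximum of the solution to a stochastic heat equation with
compact-support initial data, arXiv:0901.3814. Journal version:
{\it Ann.\ Inst.\ H. Poincar\'e Probab.\ Statist.} {\bf 46} (2010), 895--907.

\bibitem{FLO} Foondun, Mohammud, Wei Liu, and McSylvester Omaba (2014).
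Moment bounds for a class of fractional stochastic heat equations,
arXiv:1409.5687.

\bibitem{Kh} Khoshnevisan, Davar (2014).
{\it Analysis of Stochastic Partial Differential Equations},
CBMS Regional Conference Series in Mathematics {\bf 119},
Amer.\ Math.\ Soc., Providence.

\bibitem{Mueller} Mueller, Carl (1991).
On the support of solutions to the heat equation with noise,
{\it Stochastics Stochastics Rep.} {\bf 37}, 225--245.

\bibitem{ST} Salins, Michael and Esm\'ee Theewis (2026).
Uniform large deviation principles for the stochastic heat equation over
unbounded sets of initial data, arXiv:2608.19753.

\bibitem{Walsh} Walsh, John B. (1986).
An introduction to stochastic partial differential equations, in:
{\it \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, 1984},
Lecture Notes in Math.\ {\bf 1180}, Springer, Berlin, 265--439.

\bibitem{Zakai} Zakai, Moshe (1967).
Some moment inequalities for stochastic integrals and for solutions of
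stochastic differential equations, {\it Israel J. Math.} {\bf 5}, 170--176.

\end{thebibliography}
\end{document}
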